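\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}}

\title{Local phase retrieval for one-dimensional Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $i\partial_tw+\partial_x^2w=Vw$ for real time-dependent potentials lying locally in the scaling-critical space $L^1_tL^\infty_x+L^2_tL^1_x$. We classify the pairs of solutions whose moduli agree on a space-time rectangle. As long as they are linearly independent, they are complex conjugates up to a quadratic phase, and the potential is self-similar up to a quadratic polynomial. Consequently, if the negative part of $V$ grows at most quadratically, an $L^2$ solution is determined up to a constant phase by its modulus on a half-line during an arbitrarily short time. Pineau, Ramos and Taylor proved this for observation on the whole line and $V\in L^1_tL^\infty_x+L^2_{t,x}$. No larger power of growth is admissible, and the half-line cannot be replaced by a bounded interval, even for a square well of variable depth. For NLS, and for stationary semibounded Hamiltonians, every nonempty open set suffices.
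\end{abstract}

\maketitle

\section{Introduction}

Let $I$ and $B$ be nonempty open intervals, possibly unbounded, and let $V$ be a real function on $I\times B$. The equation
\begin{equation}\label{eq}
 i\partial_tw+\partial_x^2w=Vw
\end{equation}
describes a quantum particle whose position has density $|w|^2$. We ask which observations of this density determine $w$ up to a factor $\zeta\in\T$.

This is a dynamical form of Pauli's problem; see \cite{Raymer} for the physical background. Jaming \cite{J14} proved that a free wave on the line is determined by its modulus at all times, while Fang and Hou \cite{FH} showed that finitely many times are never enough. In \cite[Question I.2]{J25}, Jaming asked what happens in the presence of a potential or a boundary, and he singled out confining potentials. Finite graphs are treated in \cite{JM}.

The strongest result we know of is due to Pineau, Ramos and Taylor \cite[Theorem A]{PRT}. If $V\in L^1_tL^\infty_x+L^2_{t,x}$, locally in time and globally in space, then two mild $L^2$ solutions with the same modulus on $I\times\R$ differ by a constant phase. They also show that this is false in higher dimensions. For stationary potentials and observation at all times, \cite[Section 5]{PRT} describes further results for $(1+|x|)V\in L^1$, and for observation on a half-line outside the support of $V\in C_c^\infty$.

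Here we solve the problem locally in space, for all Lebesgue exponents allowed by scaling. Set
\[
 Y=L^1_tL^\infty_x+L^2_tL^1_x,\qquad
 S=L^\infty_tL^2_x\cap L^4_tL^\infty_x,\qquad
 N=L^1_tL^2_x+L^{4/3}_tL^1_x,
\]
so that $\|Vw\|_N\le\|V\|_Y\|w\|_S$. The subscript ``loc'' refers to compact subrectangles. The space $Y_\loc$ contains $L^p_tL^q_x$ whenever $p,q\ge1$ and $2/p+1/q\le2$; in the case of equality, split $V$ at height $\|V(t)\|_q^p$.

By a \emph{solution} on $I\times B$ we mean a function $w\in C(I;L^2_\loc(B))$ with $Vw\in N_\loc$ which satisfies \eqref{eq} in distributions. The condition on $Vw$ holds if $V\in Y_\loc$ and $w\in S_\loc$, and it is automatic if $V$ is locally in $L^1_tL^\infty_x+L^{4/3}_tL^2_x$. We write $V_-=\max\{-V,0\}$.

\begin{mainresult}\label{A}
Let $V\in Y_\loc(I\times\R)$ be real, and assume that
\begin{equation}\label{growth}
 \liminf_{R\to\infty}\frac1{R^3}\int_R^{2R}V_-(t,x)\,dx<\infty
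 \quad\text{for almost every }t\in I.
\end{equation}
Let $u,v\in C(I;L^2(\R))$ be solutions, with $\|u(t)\|_2$ constant. If $|u|=|v|$ almost everywhere on $I\times(x_0,\infty)$ for some $x_0$, then there is $\zeta\in\T$ such that $v=\zeta u$ on $I\times\R$.
\end{mainresult}

The potentials of \cite{PRT} satisfy these hypotheses and their mild solutions conserve mass, so Theorem~\ref{A} contains the main theorem of that paper. It also allows moving singularities $|x-a(t)|^{-\gamma}$ for all $0<\gamma<1$, and arbitrary growth of the positive part of $V$.

We deduce Theorem~\ref{A} from a classification which involves no condition at the boundary or at infinity.

\begin{mainresult}\label{B}
Let $V\in Y_\loc(I\times B)$ be real, and let $u,v$ be solutions on $I\times B$ such that $u(t),v(t)$ are linearly independent for every $t\in I$. Then $|u|=|v|$ almost everywhere if and only if
\begin{equation}\label{pair}
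 u=e^{iP}g,\qquad v=e^{iP}\overline g,\qquad
 P=p_0(t)+p_1(t)x+p_2(t)x^2,
\end{equation}
for some function $g$ and real, locally absolutely continuous $p_0,p_1,p_2$. In that case, with $\Pi=P_t+P_x^2$,
\begin{equation}\label{system}
 g_t+2P_xg_x+P_{xx}g=0,\qquad g_{xx}=(V+\Pi)g.
\end{equation}
Moreover, write the flow of $\dot x=2P_x$ as $x=a(t)+\ell(t)y$, with $\ell>0$. There is a constant $\omega\ne0$ such that, near each point of $I\times B$,
\begin{equation}\label{profile}
 g=\ell^{-1/2}\psi(y),\qquad V=\ell^{-2}V_0(y)-\Pi,
 \qquad\text{where }\ \psi''=V_0\psi,\quad \im(\overline\psi\psi')=\omega.
\end{equation}
\end{mainresult}

Potentials of the form \eqref{profile} are known to reduce to stationary ones by a change of variables; see for instance \cite{BK}. The theorem says that they are the only source of local ambiguity. In the next two settings they can be excluded. The first extends \cite[Corollary B]{PRT}, where cubic NLS is observed on a full strip.

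\begin{maincorollary}\label{C}
Let $\sigma\in\R$ and $0<\alpha\le4$. Let $W\in L^1_\loc(I;L^\infty(\R))$ be real, and real-analytic in $x$ for almost every $t$. Suppose that $u,v\in C(I;L^2(\R))\cap L^4_\loc(I;L^\infty(\R))$ solve
\begin{equation}\label{nls}
 i\partial_tw+\partial_x^2w=(W+\sigma|w|^\alpha)w.
\end{equation}
If $|u|=|v|$ almost everywhere on some nonempty open subset of $I\times\R$, then $v=\zeta u$ with a constant $\zeta\in\T$.
\end{maincorollary}

The second answers Jaming's question on every interval, for all separated boundary conditions in the sense of \cite[Chapter 9]{Teschl}. As usual, no condition is imposed at a limit point endpoint.

\begin{maincorollary}\label{D}
Let $\Omega$ be an open interval, let $V\in L^1_\loc(\Omega)$ be real, and let $H$ be a self-adjoint realization of $-\partial_x^2+V$ with separated boundary conditions. Let $u_0,v_0\in L^2(\Omega)$ satisfy $|e^{-itH}u_0|=|e^{-itH}v_0|$ almost everywhere on $I\times B$, where $B\subset\Omega$. If $H$ is bounded below, or if $B$ shares an endpoint with $\Omega$, then $v_0=\zeta u_0$ with $\zeta\in\T$.
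\end{maincorollary}

One might expect every open set to suffice for all bounded potentials. Our last result disproves this, and shows that the exponent in \eqref{growth} is optimal.

\begin{mainresult}\label{E}
\textup{(i)} For all $T,L>0$ there is a real $\nu\in C^\infty([-T,T])$ such that \eqref{eq} with $V=\nu(t)\1_{[-L,L]}(x)$ has linearly independent solutions $u,v\in C([-T,T];H^2(\R))$ with $|u|=|v|$ on $[-T,T]\times[-L,L]$.

\textup{(ii)} For every $\varepsilon>0$ there is a smooth real $V(x)=O((1+x^2)^{1+\varepsilon})$ for which \eqref{eq} has two linearly independent, time-independent solutions in $L^2(\R)$ with the same modulus everywhere.
\end{mainresult}

We now outline the proof of Theorem~\ref{B}. As in \cite{PRT}, we begin with the continuity equation and interpret currents by $H^{1/2}$ duality. On a rectangle this gives only
\[
 \overline u\,u_x-\overline v\,v_x=ic(t),
\]
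with an unknown flux $c(t)$. The argument of \cite{PRT} continues with a half-space uniqueness theorem in two space dimensions, which is not available locally. We stay in one dimension and use the mass coordinate $m$, with $m_x=|u|^2$, whose level curves play the role of Bohm's trajectories \cite{Bohm}. It is continuous even when $u$ and $v$ are not, and we show that $v/u$ is locally a function of $m$.

If $c=0$, then
\[
 f(m)v-u\int^xf'(m)\,v\overline u\,dx
\]
solves \eqref{eq} for every cutoff $f$. It vanishes on an open set, and unique continuation forces $v/u$ to be constant. If $c\ne0$, the level curves of $m$ move by affine maps, which leads to \eqref{pair}.

Local solutions need not enjoy local smoothing, as periodic waves show. We therefore first prove that the required regularity follows from $|u|=|v|$ itself. The expressions used there and above are modelled on the binary Darboux transformation \cite{MS}.

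Section~\ref{sB} contains the proof of Theorem~\ref{B}, and Section~\ref{sA} that of Theorem~\ref{A}. The corollaries are proved in Sections~\ref{sC} and~\ref{sD}, and the counterexamples are built in Section~\ref{sE}. Section~\ref{sF} comments on the scope of the results.

\section{Proof of Theorem \ref{B}}\label{sB}

Write $\HH=i\partial_t+\partial_x^2$. For a compact time interval $J$, let $X=X(J)$ be the space of $f\in C(J;L^2(\R))$ with $\HH f\in N$, normed by $\|f\|_{L^\infty_tL^2_x}+\|\HH f\|_N$. Mollification in $x$ converges strongly on $X$. A function belongs to $X_\loc(I\times B)$ if it agrees with an element of $X$ on each compact subrectangle. We also set
\[
 Z=L^2_tH^{1/2}_x\cap L^4_tL^2_x,\qquad
 \|h\|_*=\|h\|_{L^\infty_{t,x}}+\|h_x\|_{L^2_tL^\infty_x}.
\]

\begin{lemma}\label{linear}
With constants depending on $J$ and $\chi\in C_c^\infty(\R)$,
\begin{gather}
 \|f\|_S\lesssim\|f\|_X,\qquad
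 \|f\overline g\|_Z\lesssim\|f\|_X\|g\|_X,\qquad
 \|\chi f\|_Z\lesssim\|f\|_X,\label{bil}\\
 \int_J|\langle F_x,hG\rangle|\,dt\lesssim\|h\|_*\|F\|_Z\|G\|_Z.\label{tri}
\end{gather}
\end{lemma}

\begin{proof}
Elements of $X$ satisfy Duhamel's formula, so the first bound is the Strichartz estimate \cite{KT}. It controls $f\overline g$ in $L^4_tL^2_x$. For free waves, the Ozawa--Tsutsumi identity \cite{OT} reads
\[
 \bigl\||\partial_x|^{1/2}\bigl(e^{it\partial_x^2}f_0\,
 \overline{e^{it\partial_x^2}g_0}\bigr)\bigr\|_{L^2(\R^2)}=C\|f_0\|_2\|g_0\|_2.
\]
The Christ--Kiselev lemma \cite{CK} states that if $T$ is bounded from $L^p_t$ to $L^q_t$, with values in Banach spaces and $p<q$, then so is $F\mapsto T(\1_{\{s<t\}}F)(t)$. For a free wave $g$, apply it to
\[
 TF(t)=\overline{g(t)}\int_Je^{i(t-s)\partial_x^2}F(s)\,ds,
\]
which maps both summands of $N$ to $L^2_tH^{1/2}_x$ by the dual Strichartz estimate. This gives the second bound for $f\in X$ and free $g$. Now fix $f\in X$ and repeat the argument in the other factor. The third bound is the case $g=\overline\chi$.

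Finally, $\int|h(x)-h(y)|^2|x-y|^{-2}\,dy\lesssim\|h\|_\infty\|h_x\|_\infty$. The double integral formula for the $H^{1/2}$ norm thus gives, at each time,
\[
 \|hG\|_{H^{1/2}}^2\lesssim\|h\|_\infty^2\|G\|_{H^{1/2}}^2
 +\|h\|_\infty\|h_x\|_\infty\|G\|_2^2.
\]
Hence $\|hG\|_{L^2_tH^{1/2}_x}\lesssim\|h\|_*\|G\|_Z$, and \eqref{tri} follows by duality.
\end{proof}

Next comes a version of the familiar propagation of regularity at infinite speed; compare \cite{DGL}.

\begin{lemma}\label{extension}
Let $z\in C(I;L^2_\loc(B))$ and $\HH z\in N_\loc(I\times B)$. If $z\in X_\loc(I\times B_0)$ for a nonempty open interval $B_0\subset B$, then $z\in X_\loc(I\times B)$.
\end{lemma}

\begin{proof}
After shrinking $I$ and $B_0$ slightly and subtracting an element of $X$, we may assume that $z=0$ on $I\times B_0$. The two sides of $B_0$ can be treated separately. By symmetry, and after a time cutoff, we may assume that $z$ is zero on the whole half-line to the left of $B_0$ and is compactly supported in time.

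Fix $x_1\in B$ and $\delta>0$ with $x_1+3\delta\in B$. Let $\chi$ be smooth, equal to one for $x\le x_1+2\delta$ and to zero for $x\ge x_1+3\delta$. Then $\HH(\chi z)=F+G$, where $F=\chi\HH z\in N$ and $G=2\partial_x(\chi'z)-\chi''z$. Since $\chi z$ is compactly supported in time,
\[
 h_0:=\int e^{-is\partial_x^2}G\,ds=-\int e^{-is\partial_x^2}F\,ds\in L^2.
\]
Take a smooth partition $1=\pi_+(\xi)+\pi_-(\xi)$ with $\pi_\pm$ supported in $\{\pm\xi\ge-1\}$, and put $D=-i\partial_x$. Duhamel's formula becomes
\begin{align*}
 i\chi z&=\int_{-\infty}^te^{i(t-s)\partial_x^2}F\,ds+e^{it\partial_x^2}\pi_-(D)h_0+r,\\
 r&=\int_{-\infty}^te^{i(t-s)\partial_x^2}\pi_+(D)G\,ds
   -\int_t^\infty e^{i(t-s)\partial_x^2}\pi_-(D)G\,ds.
\end{align*}
The first two terms of $i\chi z$ lie in $X$.

The kernels in $r$ have phase $(x-y)\xi-(t-s)\xi^2$. Let $x\le x_1+\delta$, let $y$ lie in the support of $\chi'$, and let $|\xi|\ge1$ lie in the support of the relevant symbol. Then $(t-s)\xi\ge0$, so the derivative of the phase has modulus at least $\delta+2|(t-s)\xi|$. Its reciprocal is therefore a symbol of order zero, uniformly in the parameters. Repeated integration by parts in $\xi$ bounds all spatial derivatives of the kernels. Thus $r$ and $r_x$ are bounded for $x\le x_1+\delta$, where also $\HH r=0$. It follows that $\widetilde\chi r\in X$ for all $\widetilde\chi\in C_c^\infty(-\infty,x_1+\delta)$.
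\end{proof}

We shall need unique continuation for local solutions. Results of this type are due to Zhang \cite{Zhang} and to Ionescu and Kenig \cite{IK}. The moving frame below is taken from \cite{IK,PRT}.

\begin{proposition}\label{ucp}
Let $V\in Y_\loc(I\times B)$ be complex-valued. A solution $w$ which vanishes on $I\times B_0$, for a nonempty open interval $B_0\subset B$, vanishes on $I\times B$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Carleman estimate.}
Let $\beta>0$, and let $e^{-\beta x}U\in C(\R;L^2)$ be compactly supported in time. We claim that
\begin{equation}\label{carleman}
 \|e^{-\beta x}U\|_S\le C_0\|e^{-\beta x}\HH U\|_N
\end{equation}
with an absolute constant. The functions $z=e^{-\beta x-i\beta^2t}U$ and $G=e^{-\beta x-i\beta^2t}\HH U$ satisfy $(\HH+2\beta\partial_x)z=G$. Taking the Fourier transform in $x$, we find
\[
 z(t)=-i\int e^{i(t-s)\partial_x^2}a_{t-s}(D)G(s)\,ds,\qquad
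 a_r(\xi)=\operatorname{sgn}(r)\1_{\{r\xi>0\}}e^{-2\beta r\xi}.
\]
The symbols $a_r$ and $a_ra_{r'}$ are bounded by one and have total variation at most two. The $L^1_tL^2_x\to L^\infty_tL^2_x$ bound is thus immediate. By van der Corput's lemma, $\|e^{i\tau\partial_x^2}a(D)\|_{L^1\to L^\infty}\lesssim|\tau|^{-1/2}$ for each such symbol $a$. The Hardy--Littlewood--Sobolev inequality gives the $L^{4/3}_tL^1_x\to L^4_tL^\infty_x$ bound. By $TT^*$, it also shows that $f\mapsto e^{it\partial_x^2}a_{\pm t}(D)f$ maps $L^2$ to $L^4_tL^\infty_x$. The two mixed bounds follow by Minkowski's inequality and duality.

\step{2: a short advance}
Fix $x_0\in B_0$, a point $x_1>x_0$ of $B$, and a compact interval $J\subset I$. By Lemma~\ref{extension}, we may modify $w$ outside $[x_0,x_1]$ so that $w\in X(J)$ and $w=0$ for $x<x_0$. Set $V=0$ outside $[x_0,x_1]$. Let $\epsilon=(10C_0)^{-1}$, and let $T$ be so small that $\|V\|_Y\le\epsilon$ on each subinterval of $J$ of length $2T$. Put $\delta=\sqrt{\epsilon T}$.

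Suppose that $w=0$ on $[t_0-T,t_0+T]\times(-\infty,x_*)$, where this time interval lies in $J$ and $x_*+\delta\le x_1$. We show that $w(t_0)=0$ for $x<x_*+\delta$. Take $t_0=0$, choose $\eta\in C_c^\infty(-T,T)$ equal to one on $[-T/2,T/2]$, and set
\[
 \gamma(t)=x_*+\delta-\frac{4\delta t^2}{T^2},\quad
 \theta=\frac{\gamma'y}2+\frac14\int_0^t(\gamma')^2,\quad
 U(t,y)=e^{-i\theta}(\eta w)(t,y+\gamma(t)).
\]
Then
\[
 \HH U=\tfrac12\gamma''yU+e^{-i\theta}\bigl(\HH(\eta w)\bigr)(t,y+\gamma(t)).
\]
In $\{y<0\}$, the function $U$ is supported where $y\ge-\delta$ and $|t|\le T/2$. There $\HH U=\widetilde VU$ with $\|\widetilde V\|_Y\le\epsilon+4\delta^2/T=5\epsilon$. In $\{y>0\}$, the $N$ norm of $e^{-\beta y}\HH U$ is bounded uniformly in $\beta\ge1$. So \eqref{carleman} gives
\[
 \|e^{-\beta y}U\|_S\le\tfrac12\|e^{-\beta y}U\|_S+C,
\]
where the norm is finite. Letting $\beta\to\infty$, we obtain $U=0$ for $y<0$, as required.

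\step{3: iteration}
Apply Step 2 $n$ times with $\delta=(x_1-x_0)/n$. This reaches $x_1$ and shortens $J$ at each end by $nT=(x_1-x_0)^2/(\epsilon n)$, which tends to zero. Hence $w=0$ to the right of $B_0$. The left side is symmetric.
\end{proof}

We now show that equality of the moduli creates regularity.

\begin{lemma}\label{regularity}
If $u,v$ are as in Theorem~\ref{B} and $|u|=|v|$, then $u,v\in X_\loc(I\times B)$.
\end{lemma}

\begin{proof}
For a solution $w$ and $\phi\in C_c^\infty(B)$, put $\alpha_w=\int_{-\infty}^x\phi\overline w\,dy$. Then
\[
 i\partial_t\alpha_w=\phi\overline w_x-\phi'\overline w+e_w,\qquad
 e_w=\int_{-\infty}^x(\phi''\overline w-\phi\,\overline{\HH w})\,dy,
\]
and the product rule gives
\[
 \HH(\alpha_ww)=\alpha_w\HH w+e_ww+2\phi\,\partial_x|w|^2.
\]
To justify this, mollify $w$ in $x$. On compact rectangles, $\alpha_w$ converges uniformly, $e_w$ converges in $L^1_tL^\infty_x$, and $\HH w$ and $|w|^2$ converge in $L^1$.

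The last term is the same for $u$ and $v$. Hence $z_\phi=\alpha_uu-\alpha_vv$ satisfies $\HH z_\phi\in N_\loc$. It vanishes to the left of the support of $\phi$, so $z_\phi\in X_\loc$ by Lemma~\ref{extension}. To the right of the support,
\[
 z_\phi=u\int\phi\overline u\,dy-v\int\phi\overline v\,dy,
\]
and these integrals are locally absolutely continuous in $t$. By independence, near any given time two choices of $\phi$ give an invertible coefficient matrix. Multiplication by absolutely continuous functions of $t$ preserves $X$. Thus, near that time, $u,v\in X_\loc$ to the right of both supports. Lemma~\ref{extension} and a partition of unity in time finish the proof.
\end{proof}

By Lemma~\ref{linear} and mollification, $u(t)$ and $v(t)$ now belong to the algebra $H^{1/2}_\loc\cap C$ for almost every $t$. For $f,g$ in this algebra, $fg_x$ is defined by $\langle fg_x,\phi\rangle=\langle g_x,f\phi\rangle$. Smooth functions are dense in the algebra, so these products can be multiplied by further elements and obey the Leibniz rule. Elements without zeros are invertible.

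\begin{lemma}\label{mass}
Let $V\in Y_\loc$ be real, and let $u,v\in X_\loc(I\times B)$ be solutions with $|u|^2=|v|^2=\rho$. Put $j=\im(\overline uu_x+\overline vv_x)$.

\textup{(a)} For almost every $t$ there is $c(t)\in\R$ with $\overline uu_x-\overline vv_x=ic(t)$ on $B$.

\textup{(b)} There is a continuous real function $m$ on $I\times B$ with $m_x=\rho$ and $m_t=-j$.

\textup{(c)} Let $J\Subset I$ and $\Lambda$ be open intervals, and let $x_1,x_2\in B$ satisfy
\begin{equation}\label{tube}
 m(t,x_1)<\inf\Lambda,\qquad\sup\Lambda<m(t,x_2)\qquad(t\in\overline J).
\end{equation}
There is a measurable $Q:\Lambda\to\T$ such that, for every $t\in J$, we have $v=Q(m)u$ almost everywhere on $\{x:m(t,x)\in\Lambda\}$.

\textup{(d)} If $c=0$ almost everywhere on $J$, then $Q$ is almost everywhere constant.
\end{lemma}

\begin{proof}
\emph{Step 1: mollified identities.}
In the computations we replace $u,v$ by their mollifications in $x$ at scale $\varepsilon$, and suppress $\varepsilon$ from the notation. All limits are taken as $\varepsilon\to0$, locally in $I\times B$. For the mollified functions define
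\begin{gather*}
 \rho=\tfrac12(|u|^2+|v|^2),\qquad d=|u|^2-|v|^2,\qquad b=v\overline u,\\
 j=\im(\overline uu_x+\overline vv_x),\qquad k=i(\overline uv_x-v\overline u_x).
\end{gather*}
By Lemma~\ref{linear}, $u,v$ converge in $S$, and $u,v,b,|u|^2,|v|^2$ converge in $Z$. In particular $d\to0$ in $Z$. We have
\[
 \rho_t+j_x=e_1:=\im(\overline u\,\HH u+\overline v\,\HH v),\qquad
 b_t-k_x=e_2:=i(v\,\overline{\HH u}-\overline u\,\HH v).
\]
Since $V$ is real and $S\cdot N\subset L^1$, both errors tend to zero in $L^1$. The same computation for $d$ gives $\partial_x\im(\overline uu_x-\overline vv_x)=0$ in the limit. Testing against a countable dense family of functions of $x$, we see that this holds at almost every time. The real part is $d_x/2$, which vanishes in the limit. This proves (a).

Fix $t_*\in I$ and a real $\chi\in C_c^\infty(B)$ with integral one, and put
\[
 m(t,x)=\int\chi(x')\int_{x'}^x\rho(t,y)\,dy\,dx'-\int_{t_*}^t\langle j(s),\chi\rangle\,ds.
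\]
Then $m_x=\rho$ and $m_t=-j+e_3$, where $e_3\to0$ in $L^1_tL^\infty_x$. By \eqref{tri}, $m$ converges uniformly, which proves (b). Since $\rho$ converges in $L^2_tL^\infty_x$, the function $f(m)$ converges in the norm $\|\cdot\|_*$ for every smooth $f$.

\step{2: transport of the relative phase}
Direct expansion gives
\begin{align*}
 |u|^2k+2b\im(\overline uu_x)&=i\bigl(|u|^2b_x-b\,\partial_x|u|^2\bigr),\\
 |v|^2k+2b\im(\overline vv_x)&=-i\bigl(|v|^2b_x-b\,\partial_x|v|^2\bigr).
\end{align*}
Thus $\rho k+jb=\frac i2(db_x-bd_x)$. For $f\in C_c^\infty(\Lambda)$ it follows that
\[
 r_f:=\partial_t(f(m)b)-\partial_x(f(m)k)
 =f(m)e_2+f'(m)\Bigl(e_3b-\frac i2(db_x-bd_x)\Bigr).
\]
For $t\in J$ and small $\varepsilon$, both $f(m)$ and $r_f$ are supported in $(x_1,x_2)$. By \eqref{tri},
\begin{equation}\label{error}
 \int_J\int h_\varepsilon r_f\,dx\,dt\to0
 \quad\text{whenever }\sup_\varepsilon\|h_\varepsilon\|_*<\infty.
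\end{equation}
Taking for $h_\varepsilon$ the indicator of a time interval shows that, for the original solutions, $\int f(m)v\overline u\,dx$ is constant on $J$.

For fixed $t$, the map $m(t,\cdot)$ sends $\rho\,dx$ to Lebesgue measure on its range. It is injective outside its intervals of constancy, which carry no mass. Hence $v=Q_t(m)u$ for a unimodular function $Q_t$, and
\[
 \int f(m)v\overline u\,dx=\int fQ_t.
\]
So $Q_t$ does not depend on $t\in J$ as an element of $L^\infty(\Lambda)$. This proves (c).

\step{3: cutting off a solution}
For $t\in J$ and $f\in C_c^\infty(\Lambda)$ set
\[
 K=\int_{x_1}^xf'(m)b\,dy,\qquad w=f(m)v-Ku.
\]
For the mollified functions, $K_t=f'(m)k+\int_{x_1}^xr_{f'}\,dy$. The product rule then gives
\[
 \HH w=f(m)\HH v-K\HH u+f'(m)\Theta
 -\tfrac12f''(m)\rho\,d\,v+if'(m)e_3v-iu\int_{x_1}^xr_{f'}\,dy,
\]
where
\[
 \Theta=(\rho_x-ij)v+2\rho v_x-(ik+b_x)u-2bu_x=|u|^2v_x-bu_x-vd_x.
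\]
The last equality uses $\rho_x-ij=u\overline u_x+v\overline v_x$ and $ik+b_x=2v\overline u_x$.

We pass to the limit against a test function $\phi$. The first two terms of $\HH w$ converge to $Vw$ in $L^1$. The terms containing $\rho\,d\,v$ and $e_3$ tend to zero in $L^1$; for the former we use $S\subset L^6_{t,x}$. The last term tends to zero by \eqref{error}, applied with $h_\varepsilon(t,y)=\int_y^\infty\phi u\,dx$. By \eqref{tri}, the term $f'(m)\Theta$ converges to $f'(m)(|u|^2v_x-bu_x)$. At almost every time this equals $f'(m)v(\overline vv_x-\overline uu_x)$. Therefore the original solutions satisfy
\[
 \HH w=Vw-ic(t)f'(m)v.
\]

Suppose that $c=0$ on $J$. Since $w\in C(J;L^2_\loc)\cap S_\loc$, it is then a solution. It vanishes for $x<x_1$, so $w=0$ by Proposition~\ref{ucp}. On the set $\{m>\sup\Lambda\}$, which has positive mass, $w=-u\int f'Q$. Thus $\int f'Q=0$ for all $f\in C_c^\infty(\Lambda)$, and (d) follows.
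\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Clearly \eqref{pair} implies $|u|=|v|$. Conversely, assume $|u|=|v|$, so that Lemmas~\ref{regularity} and~\ref{mass} apply. Call $t$ \emph{good} if $u(t),v(t)\in H^{1/2}_\loc\cap C$ and Lemma~\ref{mass}(a) holds at $t$. At a good time, on the open set $\{\rho>0\}$,
\begin{equation}\label{quotients}
 \partial_x\frac vu=-\frac{ic}{\rho}\,\frac vu,\qquad
 \partial_x\frac v{\overline u}=\frac{ij}{\rho}\,\frac v{\overline u}.
\end{equation}

Let $M_t$ be the interior of the range of $m(t,\cdot)$. Fix $t_0\in I$ and an open interval $\Lambda\Subset M_{t_0}$. By continuity, \eqref{tube} holds for some $x_1,x_2$ and some $J\ni t_0$. Since $u(t_0),v(t_0)$ are independent, $Q$ is not constant once $\Lambda$ is large enough, and we assume this. By Lemma~\ref{mass}(d), there is a good $t_1\in J$ with $c(t_1)\ne0$.

\step{1: the mass moves by affine maps}
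The image $O$ of $\{\rho(t_1,\cdot)>0\}$ under $m(t_1,\cdot)$ is open and has full measure in $M_{t_1}$. Let $\Lambda_1$ be a component of $\Lambda\cap O$, and put
\[
 G=\{(t,x)\in J\times B:m(t,x)\in\Lambda_1\}.
\]
This set is open, and its sections $G_t$ are nonempty subintervals of $(x_1,x_2)$. By \eqref{quotients} at $t_1$, we may take $Q\in C^1(\Lambda_1)$, and $\kappa=i\overline QQ'$ is real and has no zeros. At any good $t\in J$, \eqref{quotients} gives
\[
 \kappa(m)\rho^2=c(t)\quad\text{on }\{x\in G_t:\rho(t,x)>0\}.
\]
This set is nonempty, so $c(t)\ne0$. It is open, and the identity shows that it is also closed in $G_t$. Hence it equals $G_t$.

Let $\Gamma$ be a primitive of $|\kappa|^{1/2}$. At good times, $\Gamma(m)$ is affine on $G_t$, with slope $|c(t)|^{1/2}$. Since $\Gamma(m)$ is continuous on $G$, it is affine at all times, with continuous coefficients. The slope is positive because $m(t,G_t)=\Lambda_1$. With $\mu=\Gamma^{-1}$, we obtain
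\begin{equation}\label{affine}
 m=\mu(\lambda(t)x+\beta(t)),\qquad\rho=\lambda\,\mu'(\lambda x+\beta)\qquad\text{on }G.
\end{equation}
Here $\lambda>0$ and $\beta$ are continuous, $\mu\in C^1$, and $\mu'>0$.

For a real test function $\phi$ supported in $G_t$, the integral $\int\mu(\lambda x+\beta)\phi\,dx$ is locally a $C^1$ function of $(\lambda,\beta)$, with gradient $\int(x,1)\mu'\phi\,dx$. Two suitable choices of $\phi$ give an invertible Jacobian. On the other hand, $\int m\phi\,dx$ is absolutely continuous in time, since $\langle j,\phi\rangle\in L^1(J)$. By the inverse function theorem, $\lambda$ and $\beta$ are locally absolutely continuous. Consequently, for almost every $t$,
\begin{equation}\label{velocity}
 j/\rho=-m_t/m_x=-(\lambda'x+\beta')/\lambda\quad\text{on }G_t.
\end{equation}

\step{2: the common phase is quadratic}
Let $\psi_1$ be a continuous square root of $\mu'\,\overline{Q\circ\mu}$, and put $g=\lambda^{1/2}\psi_1(\lambda x+\beta)$. Then $|g|^2=\rho$ and $\overline g=Q(m)g$. So $E=u/g$ is unimodular, $v=E\overline g$, and $E^2=v/\overline u$. By \eqref{quotients} and \eqref{velocity}, for almost every $t$,
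\[
 E=e^{iP}\text{ on }G_t,\qquad P=p_0(t)+p_1(t)x+p_2(t)x^2,
\]
with real coefficients.

Locally in $G$, the function $E$ is continuous in time with values in $L^2$. Along a sequence of such times converging in $J$, the pair $(p_1,p_2)$ stays bounded. Otherwise, van der Corput's lemma would give a subsequence of $e^{iP}$ converging weakly to zero. Any limit of $(e^{ip_0},p_1,p_2)$ is determined by $E$ at the limiting time. Hence the coefficients can be chosen continuous on $J$, and $E=e^{iP}$ at all times.

For a test function $\phi$, the integral
\[
 \int u\phi\,dx=\int e^{iP}\lambda^{1/2}\psi_1(\lambda x+\beta)\phi(x)\,dx
\]
is absolutely continuous in time, by \eqref{eq}. The substitution $y=\lambda x+\beta$ shows that it is a smooth function of $(\lambda,\beta,p_0,p_1,p_2)$. The functions $iu,ixu,ix^2u$ are linearly independent. Thus the real parts of three such integrals have an invertible Jacobian with respect to $(p_0,p_1,p_2)$. By the implicit function theorem, these coefficients are locally absolutely continuous.

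\step{3: there are no zeros}
By \eqref{eq}, both $z=e^{-iP}u=g$ and $z=e^{-iP}v=\overline g$ satisfy
\begin{equation}\label{gauge}
 i(z_t+2P_xz_x+P_{xx}z)+z_{xx}=(V+\Pi)z.
\end{equation}
Conjugating the second equation, then adding and subtracting, gives \eqref{system} on $G$.

Choose a good $t$ at which the second equation of \eqref{system} holds on $G_t$ and $V(t)\in L^1(x_1,x_2)$. By Gronwall's inequality, $g_x$ is bounded on $G_t$. Since $2\im(\overline gg_x)=c(t)\ne0$, the modulus $|g|$ is bounded away from zero on $G_t$. By \eqref{affine}, so is $\mu'$, and hence so is $\rho(t_1,\cdot)$ on $G_{t_1}$. Both endpoints of $\Lambda_1$ therefore lie in $O$. As $\Lambda_1$ is a component of $\Lambda\cap O$, we conclude that $\Lambda_1=\Lambda$.

\step{4: patching and the profile}
The time $t_0$ was arbitrary, and $\Lambda$ can exhaust $M_{t_0}$. Thus for each $t\in I$ there is a real polynomial $P(t,\cdot)$ of degree at most two such that $v=e^{2iP}\overline u$ on $\{m(t,\cdot)\in M_t\}$. Outside this interval $u(t)=v(t)=0$, so the identity holds on $B$. The polynomial is determined modulo $\pi\mathbb Z$ by $v/\overline u$ on any subinterval. It therefore agrees modulo $\pi\mathbb Z$ with each local polynomial from Step 2, and its coefficients can be chosen locally absolutely continuous on $I$. Setting $g=e^{-iP}u$ gives \eqref{pair}, and \eqref{gauge} gives \eqref{system} on $I\times B$.

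The flow in the statement satisfies $\ell'=2P_{xx}\ell$. The first equation of \eqref{system} thus says that $\ell^{1/2}g(t,a+\ell y)$ is locally a function $\psi(y)$. The second becomes $\psi''=\ell^2(V+\Pi)\psi$ for almost every $t$. The quantity $\im(\overline\psi\psi')=\ell^2\im(\overline gg_x)$ is locally constant, and so equals a constant $\omega$. It is not zero, because $g(t),\overline g(t)$ are independent solutions of a second order equation on $B$. Hence $\psi$ has no zeros, and \eqref{profile} holds with $V_0=\psi''/\psi$.
\end{proof}

\section{Half-lines: Proof of Theorem \ref{A}}\label{sA}

We first treat the case left aside by Theorem~\ref{B}.

\begin{lemma}\label{dependent}
Let $B\subset\Omega$ be open intervals, let $V\in Y_\loc(I\times\Omega)$, and let $u,v$ be solutions on $I\times\Omega$. Suppose that, for every $t$, the restrictions of $u(t),v(t)$ to $B$ are linearly dependent and have the same modulus. If $u\equiv0$, or if $u(t)\ne0$ for all $t$, then $v=\zeta u$ on $I\times\Omega$ with a constant $\zeta\in\T$.
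\end{lemma}

\begin{proof}
If $u\equiv0$, apply Proposition~\ref{ucp} to $v$. Otherwise we use the following observation. Suppose that $v=\zeta(t)u$ on a rectangle where $u(t)$ never vanishes identically. Near a given time, choose a test function with $A=\int u\phi\,dx\ne0$, and put $\widetilde A=\int v\phi\,dx=\zeta A$. By \eqref{eq}, both are absolutely continuous and $\widetilde A'=\zeta A'$. Hence $\zeta=\widetilde A/A$ is constant.

The set of times at which $u(t)|_B\ne0$ is open, and it is dense by Proposition~\ref{ucp}. On each of its components, the observation and Proposition~\ref{ucp} give $v=\zeta u$ on $\Omega$, with $\zeta\in\T$. By continuity, $v(t)\in\T u(t)$ for every $t\in I$. Now apply the observation on $I\times\Omega$.
\end{proof}

The second ingredient is a classical limit point criterion; compare Hartman \cite{Hartman}.

\begin{lemma}\label{weyl}
Let $q\in L^1_\loc(x_0,\infty)$ be real. If $g''=qg$ has a solution in $L^2(x_0,\infty)$ with $\im(\overline gg')=\omega\ne0$, then $R^{-3}\int_R^{2R}q_-\to\infty$ as $R\to\infty$.
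\end{lemma}

\begin{proof}
The argument of $g$ has derivative $\omega|g|^{-2}$. By Cauchy--Schwarz, it changes on $[R,2R]$ by at least $|\omega|R^2/\int_R^{2R}|g|^2$. So $h=\re g$ has $n+1$ zeros there, with $n/R^2\to\infty$. Between consecutive zeros at distance $\delta$,
\[
 \frac4\delta\sup h^2\le\int(h')^2=-\int qh^2\le\sup h^2\int q_-.
\]
Summing over the $n$ intervals gives $\int_R^{2R}q_-\ge4n^2/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $B=(x_0,\infty)$. The set of times at which $u(t),v(t)$ are independent on $B$ is open. Suppose that it contains an interval. By Theorem~\ref{B}, for almost every $t$ in this interval, Lemma~\ref{weyl} applies to $g(t)$ with $q=V(t)+\Pi(t)$. Since $\Pi(t)$ is a polynomial of degree at most two, this contradicts \eqref{growth}. So the set is empty, and Lemma~\ref{dependent} applies.
\end{proof}

\section{NLS: Proof of Corollary \ref{C}}\label{sC}

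\begin{proof}[Proof of Corollary~\ref{C}]
The difference of two solutions $w_1,w_2$ of \eqref{nls} solves a linear equation with a complex potential bounded by $|W|+C(|w_1|^\alpha+|w_2|^\alpha)$. As $\alpha\le4$, this lies in $L^1_tL^\infty_x$ wherever $w_1,w_2\in L^4_tL^\infty_x$. Proposition~\ref{ucp} therefore applies to such differences.

Let $|u|=|v|$ on an open rectangle $J\times B$. There $u$ and $v$ solve \eqref{eq} with the same potential $V=W+\sigma|u|^\alpha$. Suppose first that $u(t),v(t)$ are dependent on $B$ for all $t\in J$. After shrinking $J$, Lemma~\ref{dependent} with $\Omega=B$ gives $v=\zeta u$ on $J\times B$. This extends to $J\times\R$ by Proposition~\ref{ucp}, and to $I\times\R$ by Gronwall's inequality in $L^2$.

Otherwise, after shrinking $J$, Theorem~\ref{B} gives $u=e^{iP}\ell^{-1/2}\psi(y)$ for $t\in J$ and $y$ in some interval. For almost every $t$,
\begin{equation}\label{ode}
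 \psi''=\ell^2\Bigl((W+\Pi)(t,a+\ell y)+\sigma\ell^{-\alpha/2}|\psi|^\alpha\Bigr)\psi,
\end{equation}
and $W(t)$ is analytic. Fix one such $t$, and extend $\psi$ to a maximal solution on $(y_-,y_+)$. The identity $\im(\overline\psi\psi')=\omega$ persists. Hence $\psi$ has no zeros and is real-analytic. By analytic continuation, \eqref{ode} holds on $(y_-,y_+)$ for almost every $t\in J$.

It follows that $e^{iP}\ell^{-1/2}\psi(y)$ is a locally bounded solution of \eqref{nls} on $\{t\in J,\ y_-<y<y_+\}$. Applying Proposition~\ref{ucp} on rectangles of short duration, we see that it equals $u$ throughout this set. Since $u(t)\in L^2\cap L^\infty$ for almost every $t$, the function $\psi$ is bounded. Thus $y_\pm=\pm\infty$ and $\psi\in L^2(\R)$. The coefficient in \eqref{ode} is $O(1+y^2)$, which contradicts Lemma~\ref{weyl}.
\end{proof}

\section{Stationary potentials: Proof of Corollary \ref{D}}\label{sD}

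\begin{proof}[Proof of Corollary~\ref{D}]
Write $u=e^{-itH}u_0$ and $v=e^{-itH}v_0$.

\step{1: these are solutions in our sense}
Let $K\subset\Omega$ be a compact interval. We claim that, uniformly in $E\in\R$ and $f\in D(H)$,
\begin{equation}\label{sup}
 \|f\|_{L^\infty(K)}\lesssim n:=\|f\|_2+\|(H-E)f\|_2.
\end{equation}
For a real $\chi\in C_c^\infty(\Omega)$ equal to one on $K$, integration by parts gives
\[
 \|(\chi f)'\|_2^2+\int V|\chi f|^2
 =E\|\chi f\|_2^2+\|\chi'f\|_2^2+\re\int\chi^2\overline f\,(H-E)f.
\]
Since $\|\chi f\|_\infty^2\le\|\chi f\|_2\|(\chi f)'\|_2$, we get $\|(\chi f)'\|_2\lesssim\max\{1,E\}^{1/2}n$. This proves \eqref{sup} for $E\le1$. For $E>1$, the function $r=(|f|^2+|f'|^2/E)^{1/2}$ satisfies $\|r\|_{L^2(K)}\lesssim n$ and $|r'|\le|V|r+|(H-E)f|$, so Gronwall's inequality applies.

For $\eta\in C_c^\infty(\R)$, use \eqref{sup} with $f=\int e^{iEt}\eta u\,dt$, for which $(H-E)f=-i\int e^{iEt}\eta'u\,dt$. Plancherel's theorem gives $\|\eta u\|_{L^\infty_x(K;L^2_t)}\lesssim\|u_0\|_2$. By Minkowski's inequality, $\|\eta Vu\|_{L^2_tL^1_x(K)}\lesssim\|u_0\|_2$. Thus $Vu\in N_\loc$, and \eqref{eq} follows by approximating $u_0$ from $D(H)$.

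\step{2: the flux}
By Lemma~\ref{dependent} and Theorem~\ref{B}, it suffices to exclude \eqref{pair}--\eqref{profile} on $J\times B$, for an open interval $J\subset I$. Suppose that they hold, and put $\tau=\ell^2$.

Let $\chi$ be smooth and real, equal to zero on the left and to one on the right of a compact subinterval of $B$. Multiplication by $\chi$ preserves $D(H)$, because the boundary conditions are separated. For data in $D(H)$ we therefore have
\[
 \frac d{dt}\int\chi|u|^2\,dx=2\int\chi'\im(\overline uu_x)\,dx.
\]
This extends to our solutions by mollification in time, since \eqref{profile} gives $u,v\in C(J;H^1_\loc(B))$. Subtracting the two identities yields
\begin{equation}\label{flux}
 \frac d{dt}\int\chi\,(|u|^2-|v|^2)\,dx=\frac{4\omega}{\tau}.
\end{equation}
If $B$ shares its right endpoint with $\Omega$, the left side is zero, a contradiction. For the left endpoint, use conservation of mass to replace $\chi$ by $\chi-1$. From now on, $H$ is bounded below.

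\step{3: continuation in time}
Put $\xi=2\tau p_1$ and $\theta=\tau(p_0'+2p_1^2)$. Since $\tau'=8p_2\tau$,
\[
 A:=2\tau P_x=\tfrac12\tau'x+\xi,\qquad
 C:=\tau(P_t+2P_x^2)=\tfrac18\tau''x^2+\tfrac12\xi'x+\theta.
\]
The first equation of \eqref{system} says that $u$ and $v$ are annihilated on $J\times B$ by
\[
 \mathcal D=\tau\partial_t+A\partial_x+\tfrac14\tau'-iC.
\]
By \eqref{profile}, the function $\tau(V+\Pi)=\tau V+C-A^2/(4\tau)$ is annihilated by $\partial_t+(A/\tau)\partial_x$. Using $C_x=A_t/2$ and $A_x=\tau'/2$, we obtain
\[
 \tau'V+AV'+C_t=0
\]
in distributions. This is the usual equation for the symmetries of \eqref{eq}; see \cite{Boyer}. Test it in $x$ against functions dual to $1,x,x^2$. We find that $\tau'''$, $\xi''$ and $\theta'$ are linear combinations of $\tau'$ and $\xi$ with real constant coefficients. So $\tau,\xi,\theta$ extend to entire functions of exponential type which are real on $\R$.

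As $H$ is bounded below, $u$ and $v$ are holomorphic in $\{\im t<0\}$ and continuous up to the real axis, with values in $L^2$. For $\phi\in C_c^\infty(B)$, a time primitive of $\langle\mathcal Du,\phi\rangle$ has the same properties and is constant on $J$. It is therefore constant. Hence $\mathcal Du=\mathcal Dv=0$ on $B$ for $\im t<0$, and also in distributions on $\R\times B$.

\step{4: $\tau$ has no nonreal zeros}
Suppose that $\tau(t_*)=0$ with $\im t_*<0$. Divide $\mathcal D$ by the highest power of $t-t_*$ which divides all its coefficients. Since $A$ contains $\tau'x/2$, the coefficient of $\partial_t$ still vanishes at $t_*$. Thus $u(t_*)$ and $v(t_*)$ solve $A_*w_x+C_*w=0$ on $B$, with polynomials $A_*,C_*$ which are not both zero.

Some nontrivial combination $w$ of $u$ and $v$ then vanishes at time $t_*$ on a subinterval $B'\subset B$. Since $H$ is local, all derivatives $\partial_t^nw(t_*)=(-iH)^nw(t_*)$ vanish on $B'$. So $w=0$ on $J\times B'$, contrary to $\omega\ne0$. Zeros in the upper half-plane are excluded by conjugation.

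\step{5: conclusion}
Let $J_*$ be the component of $\{t\in\R:\tau(t)>0\}$ containing $J$. The formulas of Step 3 extend $P$ to $J_*$. On $J_*\times B$, the functions $e^{-iP}u$ and $e^{-iP}v$ satisfy the first equation of \eqref{system}, and by \eqref{gauge} also the second. The same is true of
\[
 z=e^{-iP}v-\overline{e^{-iP}u}.
\]
If $z(t_0)=0$, the first equation gives $z=0$ near a point $(t_0,x)$, and the second then gives $z(t)=0$ on $B$ for $t$ near $t_0$. By continuity and connectedness, $z=0$ on $J_*\times B$. Hence \eqref{pair}--\eqref{profile} and \eqref{flux} hold on $J_*$, with the same $\omega$.

The masses are finite, so \eqref{flux} implies $\int_{J_*}dt/\tau<\infty$. Thus $\tau$ cannot vanish at a finite endpoint of $J_*$, and $J_*=\R$. Now $\tau$ is of exponential type and has no zeros, so $\tau(t)=\tau(0)e^{kt}$ with $k\in\R$. This contradicts $\int_\R dt/\tau<\infty$.
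\end{proof}

\section{Failure of phase retrieval: Proof of Theorem \ref{E}}\label{sE}

\begin{proof}[Proof of Theorem~\ref{E}]
(i) We first construct a function with one-sided spectrum which is unimodular on $[-T,T]$. Take a real $\varphi\in C_c^\infty(\R)$ equal to $\log|t-i|$ on $[-T,T]$. Write $\varphi(t)=\int_\R e^{-iEt}\widetilde\varphi(E)\,dE$, and set
\[
 \Phi(t)=2\int_0^\infty e^{-iEt}\widetilde\varphi(E)\,dE,\qquad
 h(t)=e^{-it}\,\frac{e^{\Phi(t)}}{t-i}.
\]
Since $\re\Phi=\varphi$ on $\R$, we have $|h|=1$ on $[-T,T]$. Therefore $\nu=ih'/h$ is real and smooth there.

The function $\Phi$ is holomorphic in the lower half-plane, and it is bounded there together with each derivative. So $e^\Phi/(t-i)$ and all its derivatives lie in the Hardy space of that half-plane. By the Paley--Wiener theorem and the substitution $E=k^2$,
\[
 h(t)=\int_1^\infty e^{-ik^2t}\gamma(k)\,dk,\qquad k^n\gamma\in L^2\text{ for all }n.
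\]
The free waves
\[
 w_0=\int_1^\infty e^{-ik^2t}\cos(kx)\,\gamma(k)\,dk,\qquad
 w_1=\int_1^\infty e^{-ik^2t}\frac{\sin(kx)}k\,\gamma(k)\,dk
\]
belong to $C(\R;H^n(\R))$ for every $n$. Their Cauchy data $(w,w_x)$ at $x=0$ are $(h,0)$ and $(0,h)$. For $z\in\mathbb C$ define
\[
 U_z(t,x)=
 \begin{cases}
 h(t)(1+zx),&|x|\le L,\\
 (1\pm zL)\,w_0(t,x\mp L)+z\,w_1(t,x\mp L),&\pm x>L.
 \end{cases}
\]
The values and first derivatives match at $x=\pm L$. Hence $U_z\in C([-T,T];H^2(\R))$ and $\HH U_z=\nu\1_{[-L,L]}U_z$. The solutions $u=U_i$ and $v=U_{-i}$ are linearly independent, and both have modulus $\sqrt{1+x^2}$ on $[-T,T]\times[-L,L]$.

(ii) Let $r=(1+x^2)^{-(1+\varepsilon)/4}$ and $g=r\exp\bigl(i\int_0^xr^{-2}\bigr)$. Then $g\in L^2(\R)$ and
\[
 g''=Vg,\qquad V=r''/r-r^{-4}=O((1+x^2)^{1+\varepsilon}).
\]
Take $u=g$ and $v=\overline g$.
\end{proof}

\section{Comments on the hypotheses}\label{sF}

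\subsection{Bounded windows}
Suppose that $V$ is not of the form \eqref{profile} on any open subset of $I\times B$. Theorem~\ref{B} and Lemma~\ref{dependent} then give the conclusion of Theorem~\ref{A} from observation on $I\times B$ alone, without \eqref{growth}. Theorem~\ref{E}(i) shows that some such restriction is needed. By Corollary~\ref{D}, the time dependence in that example cannot be removed.

\subsection{Supercritical potentials}
The norm of $Y$ is invariant under the scaling of \eqref{eq}. In higher dimensions, the corresponding exponents mark the limit of validity of Strichartz estimates \cite{DPV}. We have not decided whether Theorem~\ref{A} fails for real $V\in L^p_tL^q_x$ with $2/p+1/q>2$. The sharpness proved here concerns the observation set and the growth exponent.

\end{document}
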